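\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sE}{\mathcal E}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\MdR}{\mathcal M_{dR}}
\DeclareMathOperator{\MIC}{\mathsf{MIC}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Frobenius structures on rigid connections]{A short proof that rigid connections are $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
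Esnault and Groechenig proved that a rigid flat connection on a smooth projective complex variety has an arithmetic model whose reductions have nilpotent $p$-curvature and whose $p$-adic completions are $F$-isocrystals. We give an elementary proof. Once a base point is fixed, Frobenius pullback turns a monodromy representation into another one on the same vector space. It does not change intertwining operators, and its image is closed under extensions. It follows by linear algebra that it preserves the complete local rings of the representation scheme, and the theorem results by counting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the arithmetic of flat connections which admit no deformations. Let $X$ be a smooth connected projective complex variety and $L$ a rank one flat connection of finite order on $X$. We write $\MdR(X,L,r)$ for Simpson's moduli space of irreducible flat connections of rank $r$ and determinant $L$.

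\begin{definition}\label{def:rigid}
A flat connection is \emph{rigid} if it defines an isolated point of $\MdR(X,L,r)$ for some such $L$ and $r$. The point need not be reduced.
\end{definition}

Simpson conjectured in \cite{Sim92} that rigid connections come from geometry. Esnault and Groechenig established two consequences of this conjecture \cite[Theorems 1.4 and 1.6]{EG20}, and our purpose is to reprove them. In the statements, $(E,\nabla)$ is a rigid connection on $X$ and $(X_S,(E_S,\nabla_S))$ is any \emph{arithmetic model} in the sense of Subsection \ref{sub:models}. Such models always exist, and their base $S$ is smooth and of finite type over $\Z[1/2]$.

\begin{theorem}[Nilpotence]\label{thm:nilp}
At every closed point $s$ of $S$, the $p$-curvature of $(E_s,\nabla_s)$ is nilpotent.
\end{theorem}

\begin{theorem}[Frobenius structure]\label{thm:main}
Let $k$ be a field with $p^m$ elements and $\Spec W(k)\to S$ a morphism. The $p$-adic completion of $(E_{W(k)},\nabla_{W(k)})$ defines a crystal $\sE$ on $X_k/W(k)$, and there is an isomorphism of isocrystals
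$$(F^*)^{mf}\sE\otimes\Q\simeq\sE\otimes\Q$$
for some integer $f\geq 1$, which is bounded independently of $k$ and of the morphism.
\end{theorem}

We know of three earlier proofs. In each of them, as in ours, Frobenius permutes a finite set, and the difficulty is to see that it preserves rigidity.
\begin{enumerate}
\item The proof in \cite{EG20} compares rigid connections with rigid Higgs bundles. It uses the Simpson correspondence, moduli spaces in mixed characteristic, the Ogus--Vologodsky correspondence and the Higgs--de Rham flows of Lan--Sheng--Zuo.
\item De Jong and Esnault \cite[Chapter 8]{Esn23} start from the fact that, for odd $p$, Frobenius pullback is defined without any nilpotence assumption. They show that it induces an isomorphism on de Rham cohomology in characteristic $0$, and characterise rigidity by cup products. Such a characterisation rests on the quadratic nature of the singularities of the moduli space, which is a theorem of Hodge theory \cite{GM88,Sim92}.
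\item In \cite{EG23}, Esnault and Groechenig topologise the $W(k)$-points of the stack of flat connections. They prove that Frobenius pullback is continuous and open, using a form of Xu's lift of the Cartier transform \cite{Xu19}. Their argument also covers quasi-projective varieties.
\end{enumerate}
A closely related result of Abe and Yu \cite[Theorem 7.1.1]{AY26} says that Frobenius pullback is an \'etale endomorphism of an open subspace of the $p$-adic analytic moduli space.

We take from (2) the pullback functor and the idea of computing its effect on cohomology, but we need the computation only on a coordinate chart and in degrees $0$ and $1$ (Lemma \ref{lem:local}). What we add is a direct passage from there to rigidity. Pullback by the $k$-linear Frobenius does not change the fibre at a base point. It therefore replaces a monodromy representation $\rho$ by a representation $\Phi\rho$ \emph{on the same vector space and with the same intertwiners}. A deformation of $\rho$ over an Artin ring is an iterated extension of $\rho$ by itself for which certain fixed linear maps are intertwiners. Hence $\Phi$ matches the deformations of $\rho$ with those of $\Phi\rho$ (Proposition \ref{prop:rings}).

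This argument requires no Hodge theory, no cup products, no Cartier transform and no $p$-adic topology on a moduli problem. Nor do we have to check that $\Phi\rho$ is irreducible. Apart from translating Definition \ref{def:rigid}, the only parameter space we use is the affine scheme of representations of a finitely generated group.

\begin{remark}
The method of \cite{EG20} also produces Fontaine--Laffaille modules. These are not part of the two theorems, and we do not consider them or their applications.
\end{remark}

\medskip
{\bf Conventions.} A \emph{connection} is a vector bundle with a flat connection relative to the base ring, and $\MIC$ denotes the category of these. We often omit $\nabla$ from the notation. Representations are finite-dimensional.

\section{Preliminaries}

We first restate rigidity in terms of monodromy, and then recall the construction of Frobenius pullback. The material in this section is standard.

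\subsection{Recollection on representation schemes}\label{sub:rep}

Fix integers $r,e\geq1$. For a finitely generated group $\Gamma$, let $\sR(\Gamma)$ be the affine $\C$-scheme of finite type with
$$\sR(\Gamma)(B)=\{\rho\colon\Gamma\to GL(r,B)\ :\ (\det\rho)^e=1\}.$$

\begin{lemma}\label{lem:open}
Let $E$ be a rigid connection of rank $r$ on $X$ whose determinant $L$ has order dividing $e$. The conjugacy class of its monodromy is open and closed in $\sR(\pi_1(X,x))$.
\end{lemma}

\begin{proof}
Only finitely many characters have order dividing $e$, so the locus $\sR_L$ of representations with determinant $L$ is open and closed. By \cite[Section 7]{Sim94}, monodromy identifies $\MdR(X,L,r)$ analytically with the open locus of irreducible representations in $\sR_L/\!/GL(r)$. The class in question is thus the fibre of $\sR_L\to\sR_L/\!/GL(r)$ over an isolated point.
\end{proof}

\subsection{Recollection on Frobenius pullback}\label{sub:frob}

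The following notation is in force up to and including Subsection \ref{sub:witt}. Let $p$ be an odd prime, $k$ a field with $q=p^m$ elements, $W=W(k)$ and $K=W[1/p]$. Let $Y$ be a smooth projective $W$-scheme with geometrically connected fibres of dimension $d$, and let $y\in Y(W)$. The letter $O$ stands for the ring of integers of a finite extension of $K$ inside a fixed algebraic closure $\bar K$.

A connection is a linear splitting of the sequence of first order jets. So by Grothendieck's existence theorem, $p$-adic completion is an equivalence $\MIC(Y_O)\simeq\MIC(\widehat Y_O)$, which we treat as an identification.

A \emph{chart} is an affine open $U=\Spf A\subset\widehat Y$ with \'etale coordinates $t_1,\dots,t_d\in A^\times$. Charts cover $\widehat Y$, since one may add $1$ to a coordinate which vanishes at a given point. By \'etaleness, the $q$-th power map of $A/p$ has a unique lift to a $W$-algebra endomorphism $\varphi$ of $A$ with $\varphi(t_j)=t_j^q$. We extend it linearly to $A\otimes_WO$.

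Let $M\in\MIC(U_O)$, and let $\varphi'\colon A\to A$ be another $W$-linear lift of the $q$-th power map. Taylor's formula gives an isomorphism
\begin{equation}\label{eq:taylor}
\varphi'^*M\xrightarrow{\ \simeq\ }\varphi^*M,\qquad
1\otimes v\mapsto\sum_{n\in\mathbb N^d}\frac{(\varphi'(t)-\varphi(t))^n}{n!}\otimes\nabla_{\partial/\partial t}^n(v).
\end{equation}
The series converges for every $M$ and every $O$, because $\varphi'(t_j)-\varphi(t_j)\in pA$ and the elements $p^i/i!\in\Z_p$ tend to $0$. It is a specialisation of the divided power stratification attached to a flat connection \cite[Theorem 4.8]{BO78}. It is therefore horizontal, independent of the coordinates, transitive in the lifts, functorial and compatible with tensor products; see also \cite[Proposition 2.2.5]{Ber00} and \cite[Section 3.1]{EG23}. The functors $\varphi^*$ thus glue to an exact $O$-linear tensor functor
$$\Phi\colon\MIC(U_O)\to\MIC(U_O)$$
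for every open $U\subset\widehat Y$. It commutes with shrinking $U$ and enlarging $O$.

Choose a chart around $y$ with $t_j(y)=1$ for all $j$. The homomorphisms $y$ and $y\circ\varphi$ from $A$ to $W$ agree modulo $p$ and on the $t_j$, so they are equal. This gives an identification of tensor functors
\begin{equation}\label{eq:fibre}
y^*\circ\Phi=y^*.
\end{equation}

Finally we recall the link with crystals (\cite[Corollary 5.5]{Kat70} and \cite[Theorem 6.6]{BO78}). Evaluation on $\widehat Y$ is an equivalence between crystals of vector bundles on $Y_k/W$ and objects of $\MIC(\widehat Y)$ whose reduction has nilpotent $p$-curvature. The pullback of a crystal is computed on local lifts and glued by \eqref{eq:taylor}. On crystals, therefore, $\Phi=(F^*)^m$.

\section{Frobenius pullback and rigidity}

This section contains the core of the proof. Subsection \ref{sub:ext} studies the effect of $\Phi$ on morphisms and extensions, and Subsection \ref{sub:def} deduces its effect on deformations.

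\subsection{Morphisms and extensions}\label{sub:ext}

The decomposition in the next proof is the classical one behind the Cartier isomorphism \cite[Theorem 7.2]{Kat70} and the Frobenius antecedents of Christol and Dwork \cite{CD94}.

\begin{lemma}\label{lem:local}
Let $U$ be a chart and $M\in\MIC(U_O)$. The map
$$\varphi^*\colon H^i_{dR}(U_O,M)\to H^i_{dR}(U_O,\varphi^*M)$$
is bijective for $i=0$, and its cokernel is killed by $q$ for $i=1$.
\end{lemma}

\begin{proof}
We identify $M$ with its module of sections, which is $p$-adically complete and $p$-torsion free. In the basis $d\log t_j$, a de Rham complex on $U_O$ is the Koszul complex of the commuting operators $\theta_j=\nabla_{t_j\partial/\partial t_j}$.

The monomials $t^a$ with $a\in\{0,\dots,q-1\}^d$ form a basis of $A$ as a module over itself via $\varphi$. Indeed, this holds modulo $p$ because the coordinates are \'etale, and $A$ is complete and $p$-torsion free. Since $\varphi^*d\log t_j=q\,d\log t_j$, we obtain
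\begin{equation}\label{eq:sum}
\varphi^*M=\bigoplus_a t^a\otimes M,\qquad
\theta_j(t^a\otimes v)=t^a\otimes(a_j+q\theta_j)v.
\end{equation}
So the de Rham complex of $\varphi^*M$ is the direct sum of the Koszul complexes $C_a$ of the operators $a_j+q\theta_j$ on $M$.

If $a_j\neq0$ for some $j$, then $q/a_j\in p\Z_p$. Hence $a_j+q\theta_j$ is $a_j$ times the automorphism $1+(q/a_j)\theta_j$. It is injective, so $H^0(C_a)=0$. It acts as zero on Koszul cohomology, so $a_j$, and with it $q$, kills $H^1(C_a)$.

The complex $C_0$ is the de Rham complex of $M$ with its differential multiplied by $q$. The two have the same cocycles, and $\varphi^*$ maps the latter to the former by multiplication by $q^i$ in degree $i$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:global}
\begin{enumerate}
\item[(a)] For every open $U\subset\widehat Y$, the functor $\Phi$ is fully faithful on $\MIC(U_O)$.
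\item[(b)] Let $M',M''\in\MIC(Y_O)$, and let $N$ be an extension of $\Phi M''$ by $\Phi M'$ whose class is divisible by $q$. Then $N\simeq\Phi M$ for some $M\in\MIC(Y_O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $H^0_{dR}$ and $H^1_{dR}$ of the connection $\underline{\Hom}(M'',M')$ classify morphisms and extensions. Lemma \ref{lem:local} thus gives (a) on charts, and hence on all opens. It also shows that in (b), on each chart $U$, there is an isomorphism $N|_{U_O}\simeq\Phi M_U$ for some $M_U\in\MIC(U_O)$. By (a), the resulting gluing data for the $\Phi M_U$ come from unique isomorphisms between the $M_U$ on overlaps, and these satisfy the cocycle condition. They define $M$.
\end{proof}

\subsection{Deformations}\label{sub:def}

Let $\Lambda\subset\bar K$ be the union of the rings $O$. Every object, morphism or extension in $\MIC(Y_\Lambda)$ is defined over some $O$. So $\Phi$ extends to $\MIC(Y_\Lambda)$, where \eqref{eq:fibre} and Lemma \ref{lem:global} remain valid.

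Fix a field isomorphism $\iota\colon\bar K\simeq\C$, so that $\Lambda[1/p]=\C$, and put $\Gamma=\pi_1(Y(\C),y)$. By the Riemann--Hilbert correspondence, the fibre at $y$ with its monodromy action is a tensor equivalence from $\MIC(Y_\C)$ to the category of complex representations of $\Gamma$.

\begin{definition}
A representation $\rho\colon\Gamma\to GL(V)$ is \emph{admissible} if it is the monodromy of $M_\C$, for some $M\in\MIC(Y_\Lambda)$ and some identification $V=y^*M_\C$. In this case $V=y^*(\Phi M)_\C$ by \eqref{eq:fibre}, and we let
$$\Phi\rho\colon\Gamma\to GL(V)$$
be the monodromy of $(\Phi M)_\C$. It is again admissible.
\end{definition}

\begin{lemma}\label{lem:rules}
The representation $\Phi\rho$ depends only on $\rho$, and the following hold.
\begin{enumerate}
\item[(a)] A linear map intertwines two admissible representations $\rho,\rho'$ if and only if it intertwines $\Phi\rho,\Phi\rho'$.
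\item[(b)] Trivial representations are admissible and fixed by $\Phi$. If $\rho,\rho'$ are admissible, so is $\rho\otimes\rho'$, and $\Phi(\rho\otimes\rho')=\Phi\rho\otimes\Phi\rho'$.
\item[(c)] The class of admissible representations is closed under extensions, and so is the class of representations of the form $\Phi\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
De Rham cohomology commutes with inverting $p$. So for $M,M'\in\MIC(Y_\Lambda)$ we have
\begin{align*}
\Hom(M_\C,M'_\C)&=\Hom(M,M')[1/p],\\
\Ext^1(M_\C,M'_\C)&=\Ext^1(M,M')[1/p].
\end{align*}
The first equality, Lemma \ref{lem:global}(a) and \eqref{eq:fibre} give (a), whichever models are used to define $\Phi\rho$ and $\Phi\rho'$. Applied to the identity map, this shows that $\Phi\rho$ is well defined. Part (b) holds because $\Phi$ and \eqref{eq:fibre} are compatible with tensor products.

Both classes in (c) are closed under isomorphism, by transport of structure. Multiplying an extension class by a power of $p$ does not change the middle term, up to isomorphism. By the second equality we may therefore assume that the class comes from a class over $\Lambda$ which is divisible by $q$. This proves the first assertion, and Lemma \ref{lem:global}(b) gives the second.
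\end{proof}

We write $\sR=\sR(\Gamma)$, with $r$ and $e$ as in Subsection \ref{sub:rep}.

\begin{proposition}\label{prop:rings}
If $\rho\in\sR(\C)$ is admissible, then $\Phi\rho\in\sR(\C)$ and
$$\widehat\sO_{\sR,\rho}\simeq\widehat\sO_{\sR,\Phi\rho}.$$
\end{proposition}

\begin{proof}
The letters (a), (b), (c) refer to Lemma \ref{lem:rules}. Let $B$ be a finite-dimensional commutative local $\C$-algebra. A lift $\tau\colon\Gamma\to GL(r,B)$ of $\rho$ is the same thing as a representation on the complex vector space $B^r$ such that
\begin{itemize}
\item[$(*)$] multiplication by any element of $B$ intertwines $\tau$ with itself, and the projection $B^r\to\C^r$ intertwines $\tau$ with $\rho$.
\end{itemize}
A composition series of $B$ exhibits such a $\tau$ as an iterated extension of copies of $\rho$. So $\tau$ is admissible by (c), and $\Phi\tau$ is a lift of $\Phi\rho$ by (a) and $(*)$.

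Conversely, a lift of $\Phi\rho$ is an iterated extension of copies of $\Phi\rho$. By (c) it equals $\Phi\tau$ for an admissible representation $\tau$ on $B^r$. By (a), this $\tau$ is unique and satisfies $(*)$. Thus $\Phi$ is a bijection from the lifts of $\rho$ to the lifts of $\Phi\rho$. It is natural in $B$, by (a) applied to the map $B^r\to B'^r$ induced by a homomorphism $B\to B'$.

The condition $(\det\tau)^e=1$ says that the linear map
$$(B^r)^{\otimes_\C\, re}\to B,\qquad
\bigotimes_{i,j}v_{ij}\mapsto\prod_{i=1}^e\det(v_{i1},\dots,v_{ir}),$$
intertwines $\tau^{\otimes re}$ with the trivial representation on $B$. By (a) and (b), it holds for $\tau$ if and only if it holds for $\Phi\tau$. For $B=\C$ this gives $\Phi\rho\in\sR(\C)$. For general $B$ it shows that the two complete local rings pro-represent isomorphic functors.
\end{proof}

\section{Frobenius structure}

We first prove a statement over a single Witt ring, and then check that it applies at every $W(k)$-point of an arithmetic model.

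\subsection{The counting argument}\label{sub:witt}

\begin{theorem}\label{thm:local}
Let $M\in\MIC(Y)$. Assume that, for some $\iota\colon\bar K\simeq\C$, the monodromy of $M_\C$ lies in $\sR$ and has open conjugacy class there. Let $n$ be the number of irreducible components of $\sR$. Then:
\begin{enumerate}
\item[(a)] there is an isomorphism $(\Phi^fM)_K\simeq M_K$ for some $1\leq f\leq n$;
\item[(b)] the $p$-curvature of $M_k$ is nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\Sigma$ be the set of conjugacy classes $[\rho]$ of admissible $\rho\in\sR(\C)$ with
$$\dim[\rho]=\dim\widehat\sO_{\sR,\rho}.$$
It contains the class of $M_\C$. The closure of a class in $\Sigma$ is an irreducible component of $\sR$, and distinct orbits have distinct closures. So $\Sigma$ has at most $n$ elements.

By Lemma \ref{lem:rules}(a), $\Phi$ induces an injective map on admissible conjugacy classes, and $\rho$ and $\Phi\rho$ have the same centraliser. Together with Proposition \ref{prop:rings}, this shows that $\Phi$ permutes $\Sigma$. Hence $(\Phi^fM)_\C\simeq M_\C$ for some $1\leq f\leq n$.

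The determinant at $y$ is then a nonzero polynomial on the $K$-vector space $\Hom((\Phi^fM)_K,M_K)$, whose formation commutes with field extension. As $K$ is infinite, some element of this space is invertible at $y$. Being horizontal, it is an isomorphism.

(b) Put $N=\Phi^fM$. Rescaling the isomorphism in (a), we may assume $p^cM\subset N\subset M$ for some $c\geq0$. On a chart consider the operators $\psi_j=\theta_j^p-\theta_j$. In characteristic $p$ the vector field $t_j\partial/\partial t_j$ is its own $p$-th power, so $\psi_j$ reduces to the value of the $p$-curvature on this field. Since $N=\Phi(\Phi^{f-1}M)$ and $a_j^p\equiv a_j \pmod p$, formula \eqref{eq:sum} gives $\psi_jN\subset pN$. Any product of $c+1$ of the $\psi_j$ therefore maps $p^cM$ into $p^{c+1}M$, and so vanishes on $M/pM$.
\end{proof}

\subsection{Arithmetic models}\label{sub:models}

Let $E$ be a rigid connection of rank $r$ on $X$, let $e$ be the order of its determinant, and let $x\in X(\C)$. An \emph{arithmetic model} consists of
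\begin{enumerate}
\item[(a)] a subring $R\subset\C$ which is smooth over $\Z[1/2]$, with $S=\Spec R$;
\item[(b)] a smooth projective $S$-scheme $X_S$ with geometrically connected fibres and a section $x_S$, whose base change to $\C$ is $(X,x)$;
\item[(c)] a connection $E_S$ on $X_S/S$ whose base change to $\C$ is $E$, and such that the connection $(\det E_S)^{\otimes e}$ is trivial.
\end{enumerate}
Models exist: all these data descend to a finitely generated subring of $\C$, which becomes smooth over $\Z[1/2]$ after inverting one element.

A homomorphism $R\to W(k)$ need not be injective, so we have to compare different fibres of the model.

\begin{lemma}\label{lem:fibres}
Let $s\colon R\to W(k)$ be a homomorphism, with $k$ finite and $K=W(k)[1/p]$. Let $(Y,y,M)$ be the base change of $(X_S,x_S,E_S)$ along $s$. There are isomorphisms $\iota\colon\bar K\simeq\C$ and $\pi_1(Y(\C),y)\simeq\pi_1(X,x)$ under which $M_\C$ and $E$ have conjugate monodromy representations.
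\end{lemma}

\begin{proof}
The algebraic numbers in the normal domain $R\otimes\Q$ form a number field $R_0\subset\C$, over which $S_\Q$ is geometrically connected. So the $R_0$-linear homomorphisms $R\otimes\Q\to\C$ form a connected complex manifold, which contains the inclusion. The field $\bar K$ is algebraically closed of the same characteristic and cardinality as $\C$. We can therefore choose $\iota$ such that $\iota\circ s$ is the identity on $R_0$.

Join the inclusion to $\iota\circ s$ by a smooth path. By Ehresmann's theorem, the family $(X_S,x_S)$ is differentiably trivial along it. After choosing a frame of $x_S^*E_S$ along the path, the monodromies of the fibres of $E_S$ form a continuous path in $\sR(\pi_1(X,x))(\C)$. It starts in the conjugacy class of $E$, and stays there by Lemma \ref{lem:open}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:nilp} and \ref{thm:main}}

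\begin{proof}
Let $\Spec W(k)\to S$ be given, where $k$ has $p^m$ elements. The prime $p$ is odd. By Lemmas \ref{lem:open} and \ref{lem:fibres}, Theorem \ref{thm:local} applies to $M=E_{W(k)}$, with $n$ the number of irreducible components of $\sR(\pi_1(X,x))$. Part (b) shows that the completion of $M$ defines a crystal $\sE$. Since $\Phi=(F^*)^m$ on crystals, part (a) gives $(F^*)^{mf}\sE\otimes\Q\simeq\sE\otimes\Q$ with $1\leq f\leq n$. This is Theorem \ref{thm:main}.

As $S$ is smooth over $\Z$, every closed point $s$ lifts to a $W(k(s))$-point. So part (b) also proves Theorem \ref{thm:nilp}.
\end{proof}

\section{Concluding observations}

\subsection{Reducible connections}
Theorem \ref{thm:local} does not assume irreducibility, or even semisimplicity. It also places no condition on the odd prime $p$ in terms of $r$ or $e$.

\subsection{Non-rigid connections}
Openness of the conjugacy class served only to produce a finite set stable under $\Phi$. Suppose instead that the complete local ring of $\sR$ at the monodromy of $M_\C$ occurs, up to isomorphism, along only finitely many conjugacy classes. By Proposition \ref{prop:rings} and Lemma \ref{lem:rules}(a), $\Phi$ permutes the admissible ones among them. Theorem \ref{thm:local} then holds with $n$ replaced by their number. This is in the spirit of the privileged local systems of \cite{EG26}, which are singled out by the dimension of their tangent space.

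\end{document}
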